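\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{construction}[theorem]{Construction}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\rk}{\operatorname{rk}}

\title{The homology and homotopy groups of compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a simply connected compact K\"ahler manifold $X$ such that no projective manifold has both the homology groups and the homotopy groups of $X$. The obstruction is purely numerical: it involves only finitely many Betti numbers and ranks of homotopy groups. This contrasts with the recent theorem that all K\"ahler groups are projective.
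\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}

Compact K\"ahler manifolds of dimension at most three deform to projective manifolds \cite{Kod63, Lin}. From dimension four on, they need not even have the homotopy type of one \cite{Voi04}. One is thus led to ask which topological invariants can tell the two classes apart. Claudon, H\"oring and Lin \cite{CHL19} studied the conjecture that the fundamental group cannot, and proved it for threefolds. Jiang and Li \cite{JL26} have now obtained it in every dimension from the abelianity theorem of \cite{OAI26}, and Hacon and Wang \cite{HW26} have constructed algebraic approximations of minimal K\"ahler varieties. None of these results is used below.

The negative results in the literature rest on additional structure. Voisin \cite{Voi04} uses the multiplication in the cohomology algebra, and Wang \cite{Wan16} uses the position of the cohomology jump loci in the character variety. For a simply connected compact manifold, the homology and homotopy groups themselves are finitely generated abelian groups. Rationally they are just a list of integers, and one could hope that they behave like the fundamental group:

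\begin{question}\label{question}
Let $X$ be a simply connected compact K\"ahler manifold. Is there a projective manifold $Y$ such that $\pi_t(X)\simeq\pi_t(Y)$ and $H_t(X,\Z)\simeq H_t(Y,\Z)$ for all $t$?
\end{question}

A counterexample has to exclude manifolds $Y$ about whose geometry nothing is known, and projective manifolds realise a very wide range of Betti numbers \cite{Sch15}. We show that the answer is nevertheless negative, even if torsion and all large degrees are ignored:

\begin{theorem}\label{main}
There exist an integer $N$ and, in every sufficiently large dimension, a simply connected compact K\"ahler manifold $X$ with the following property. No simply connected projective manifold $Y$, of any dimension, satisfies
\begin{equation}\label{same}
b_t(Y)=b_t(X)\quad\text{and}\quad \rk\pi_t(Y)=\rk\pi_t(X)\qquad\text{for all } 2\le t\le N.
\end{equation}
\end{theorem}

So Kodaira's problem fails at the level of finitely many integers. Both kinds of integers are used in the proof. We do not decide whether Betti numbers alone, Hodge numbers alone, or homotopy groups alone distinguish K\"ahler from projective manifolds. Our examples have very large dimension.

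\subsection{Subspaces from numbers}

Theorem \ref{main} follows from a rigidity statement for K\"ahler manifolds.

\begin{theorem}\label{rigid}
There exist an integer $N$ and, in every sufficiently large dimension, a simply connected compact K\"ahler manifold $X$ with the following property. If a simply connected compact K\"ahler manifold $Y$ satisfies \eqref{same}, then the Hodge structure $H^3(Y,\Q)$ has a four-dimensional subquotient with an endomorphism $\psi$ such that $\psi^4-\psi+1=0$.
\end{theorem}

Such a Hodge structure is not polarisable. This last step is Voisin's, as is the idea of encoding $\psi$ by subspaces that are kernels of cup products \cite{Voi04}. Our contribution is to recover these subspaces from the numbers \eqref{same}. That the Betti numbers of loop spaces can carry delicate algebraic information is known from the work of Anick \cite{Ani85}.

The proof has two parts. In the geometric part we attach to each subspace $V_j\subset H^3(X)$ a very large space of classes $U_j\subset H^{d_j}(X)$ with annihilator $V_j$. The dimension of $U_j$ grows so quickly with $d_j$ that all classes of lower degree are negligible in comparison. In the algebraic part we show that the homotopy ranks near the degrees $d_j$ and $d_i+d_j$ determine $\dim V_j$ and $\dim(V_i\cap V_j)$. More importantly, they force the existence of such subspaces in the cohomology of every $Y$ satisfying \eqref{same}. The incidence constructions of von Staudt then produce $\psi$.

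The main difficulty is that a single homotopy group mixes generators, relations and syzygies of the cohomology algebra. We determine the unwanted syzygies by comparison with indices $j$ for which $V_j$ is all of $H^3$. We control the unwanted relations by the hard Lefschetz theorem. For this the products $U_i\cdot U_j$ have to be created by flips, and not by intersecting centres of blow-ups.

\section{Notation and basic definitions}

Cohomology has rational coefficients, and pull-backs are often omitted from the notation. A finite quotient of a compact K\"ahler manifold is a K\"ahler space, and a complex space that is projective over a compact K\"ahler space is K\"ahler \cite{Var89}.

Two submanifolds meet \emph{cleanly} if their intersection is smooth and its tangent spaces are the intersections of their tangent spaces. Locally they are then coordinate subspaces. After blowing up one of them, the strict transform of the other is its blow-up along the intersection. If $\tilde X$ is the blow-up of $X$ along a submanifold $C$ of codimension $c$, with exceptional divisor $i\colon E\to\tilde X$ of class $e$, then \cite[Th\'eor\`eme 7.31]{Voi02}
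\begin{equation}\label{blowup}
H^t(\tilde X)=H^t(X)\oplus\bigoplus_{m=0}^{c-2}e^m\cdot i_*H^{t-2m-2}(C),
\end{equation}
and the $m$-th summand is isomorphic to $H^{t-2m-2}(C)$.

Let $Y$ be a simply connected compact K\"ahler manifold and $A=H^*(Y)$. The \emph{bar construction} of $A$ has terms
$$
B_{s,t}=\bigoplus_{t_1+\dots+t_s=t,\ t_r\ge2}A^{t_1}\otimes\dots\otimes A^{t_s}.
$$
Its differential $B_{s,t}\to B_{s-1,t}$ is a signed sum of the multiplications of adjacent factors. Its homology is $\operatorname{Tor}^A(\Q,\Q)$, whose dimension in bidegree $(s,t)$ we denote by $\tau_{s,t}$.

\begin{theorem}\label{loop}
The Betti numbers of the based loop space of $Y$ are
$$b_m(\Omega Y)=\sum_{t-s=m}\tau_{s,t}.$$
The number $b_m(\Omega Y)$ depends only on the ranks of $\pi_2(Y),\dots,\pi_{m+1}(Y)$.
\end{theorem}

The first assertion is the Eilenberg--Moore theorem \cite{EM66} combined with formality \cite{DGMS75}. The second follows from the Milnor--Moore and Poincar\'e--Birkhoff--Witt theorems \cite{MM65}.

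\begin{definition}
The \emph{distance} between two subspaces of a finite-dimensional vector space is $\delta(V,V')=\dim(V+V')-\dim(V\cap V')$.
\end{definition}

This is a metric, and $\delta(U\otimes V,U\otimes V')=\dim U\cdot\delta(V,V')$.

\begin{lemma}\label{uniform}
Let $U,U'\neq0$ and $W$ be rational Hodge structures, and let $R\subset U\otimes W$ and $R'\subset U'\otimes W$ be Hodge substructures. Suppose that in $U\otimes U'\otimes W$ we have
$$\delta(R\otimes U',U\otimes R')\le\varepsilon\dim U\dim U'$$
with $\varepsilon<1/2$. Then there is a Hodge substructure $V\subset W$ with $\delta(R,U\otimes V)\le\varepsilon\dim U$.
\end{lemma}

\begin{proof}
Choose a complete flag in the vector space $U'$. The graded pieces of $R'$ are subspaces $V_m\subset W$, where $1\le m\le\dim U'$. Those of $U\otimes R'$ are the $U\otimes V_m$, and those of $R\otimes U'$ all equal $R$. Passing to graded spaces preserves dimensions and can only enlarge intersections. Hence
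$$\sum_m\delta(R,U\otimes V_m)\le\varepsilon\dim U\dim U',$$
and some $V=V_m$ satisfies the required inequality. By the triangle inequality, at most one subspace of $W_\C$ satisfies it. The action of $\C^*$ defining the Hodge structures preserves $R_\C$, so it preserves $V_\C$.
\end{proof}

\section{Cohomology algebras with rapidly growing Betti numbers}

\subsection{The leading terms of the bar construction}

Fix an integer $k\ge2$ and set
$$a_j=10\,(2^{k+2}+2^j),\qquad d_j=a_j+1\quad(1\le j\le k),\qquad N=2a_k+10.$$
Each of the numbers $a_i$ and $a_i+a_j$ with $i\ne j$ can be written in only one way as a sum of numbers from $\{a_1,\dots,a_k\}$, repetitions allowed. Let $\beta(t)$ be the largest such sum, possibly empty, that is at most $t-1$.

We consider sequences of simply connected compact K\"ahler manifolds indexed by an integer $\mu$, which tends to infinity through some infinite set. We write $A$ for the cohomology algebra and drop $\mu$ from the notation. Put
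$$U_j=A^{d_j},\qquad u_j=\dim U_j.$$

\begin{assumption}\label{growth}
The Betti numbers satisfy the following conditions, where $i\ne j$.
\begin{enumerate}[(a)]
\item $b_t=O(\mu^{\beta(t)})$ for $2\le t\le N$. In particular $b_2$ and $b_3$ are bounded.
\item $u_j\sim\mu^{a_j}$ and $b_{d_j+1}=o(u_j)$.
\item $b_{d_i+d_j}\sim b_{d_i+d_j+2}\sim u_iu_j$ and $b_{d_i+d_j\pm1}=o(u_iu_j)$.
\item $b_{d_1+3}=o(u_1)$ and $b_{d_2+3}=o(u_2)$.
\end{enumerate}
\end{assumption}

In a statement about one index $i$, a quantity is \emph{negligible} if it is $o(u_i)$. In a statement about two distinct indices $i,j$, it is negligible if it is $o(u_iu_j)$, and we then put $d=d_i+d_j$. The sign $\approx$ denotes equality up to a negligible quantity.

\begin{lemma}\label{table}
Let $a=a_i$ or $a=a_i+a_j$, and let $t-s\le a+2$. Under Assumption \ref{growth}, every summand of $B_{s,t}$ has negligible dimension unless, up to the order of its factors, it appears in the following table.
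$$
\begin{array}{l|l}
t-s & \text{summands}\\ \hline
a_i & U_i\\
a_i+1 & U_i\otimes A^2\\
a_i+2 & A^{d_i+2},\quad U_i\otimes A^3,\quad U_i\otimes A^2\otimes A^2\\ \hline
a_i+a_j & U_i\otimes U_j\\
a_i+a_j+1 & A^{d},\quad U_i\otimes U_j\otimes A^2\\
a_i+a_j+2 & A^d\otimes A^2,\quad A^{d_i+2}\otimes U_j,\quad U_i\otimes A^{d_j+2},\\
 & U_i\otimes U_j\otimes A^3,\quad U_i\otimes U_j\otimes A^2\otimes A^2
\end{array}
$$
\end{lemma}

\begin{proof}
The summand $A^{t_1}\otimes\dots\otimes A^{t_s}$ has dimension $O(\mu^{\sum\beta(t_r)})$. The exponent is a multiple of $10$ not exceeding $t-s$, so we may assume that it equals $a$. The non-zero $\beta(t_r)$ are then either $a$ alone, or $a_i$ and $a_j$. The numbers $\epsilon_r=t_r-1-\beta(t_r)\ge0$ add up to $t-s-a$. If $\beta(t_r)=0$, then $\epsilon_r\ge1$. By (b) and (c), the summand is negligible if $(\beta(t_r),\epsilon_r)$ equals $(a_i,1)$, $(a_j,1)$, $(a_i+a_j,0)$ or $(a_i+a_j,2)$ for some $r$. This leaves the table.
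\end{proof}

For $\nu=2,3$ and $i\ne j$ we set
\begin{gather*}
R_i^\nu=\ker(U_i\otimes A^\nu\to A),\qquad \rho_i^\nu=\dim R_i^\nu,\qquad \kappa_{ij}=\dim\ker(U_i\otimes U_j\to A),\\
\sigma_{ij}^\nu=\dim(R_i^\nu\otimes U_j+U_i\otimes R_j^\nu).
\end{gather*}
The last sum is taken in $U_i\otimes U_j\otimes A^\nu$. Note that
\begin{equation}\label{dist}
\delta(R_i^\nu\otimes U_j,U_i\otimes R_j^\nu)=2\sigma_{ij}^\nu-u_j\rho_i^\nu-u_i\rho_j^\nu.
\end{equation}

\begin{lemma}\label{tor}
Under Assumption \ref{growth} the following holds for $\nu=2,3$.
\begin{enumerate}[(a)]
\item $\tau_{2,d_i+\nu}\approx b_\nu u_i+\rho_i^\nu$ and $\tau_{1,d_i+2}\approx b_{d_i+2}-b_2u_i+\rho_i^2$.
\item $\tau_{2,d}\approx u_iu_j+\kappa_{ij}$ and $\tau_{1,d}\approx\kappa_{ij}$.
\item If $\kappa_{ij}\approx0$, then $\tau_{3,d+\nu}\approx b_\nu u_iu_j+2u_j\rho_i^\nu+2u_i\rho_j^\nu-\sigma_{ij}^\nu$.
\item $\tau_{2,d+2}\approx\tau_{3,d+2}+\sum_s(-1)^s\dim B_{s,d+2}$.
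\item Suppose that $\kappa_{ij}\approx0$ for all $i\neq j$, and that there is a subspace $V_0\subset A^2$ with $\delta(R_i^2,U_i\otimes V_0)\approx0$ for all $i$. Then there are integers $c_1,c_2$, depending on $A$ but not on $i,j$, such that
$$\tau_{3,d_i+4}\approx c_1u_i,\qquad\tau_{4,d+4}\approx c_2u_iu_j.$$
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), (b), (c) and (e), Lemma \ref{table} shows that $B_{s+1,t}$ is negligible for each bidegree $(s,t)$ with $s\ge2$ that occurs. Up to a negligible quantity, $\tau_{s,t}$ is therefore the dimension of the kernel of the differential on the summands in the table.

For $\tau_{2,d_i+\nu}$ these summands are two copies of $U_i\otimes A^\nu$ with the same image in $A$. For $\tau_{2,d}$ they are two copies of $U_i\otimes U_j$. Taking kernels and cokernels gives (a) and (b).

In (c) there are six summands, one for each ordering of the factors of $U_i\otimes U_j\otimes A^\nu$. Identify them with this space using the signs of the shuffle product. Two orderings map to a common summand of $B_{2,d+\nu}$ exactly when they differ by an adjacent transposition, and this arranges the orderings in a hexagon. A sextuple is a cycle if and only if the difference along each edge is killed by multiplying the two transposed factors. These differences must thus lie in
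$$\ker(U_i\otimes U_j\to A)\otimes A^\nu,\qquad R_i^\nu\otimes U_j,\qquad U_i\otimes R_j^\nu,$$
each space occurring for two edges. A cycle is given by one of its entries and six such differences with sum zero. The first of the three spaces is negligible, so (c) follows.

For (d), take the Euler characteristic of $B_{\bullet,d+2}$. The terms with $s\ge4$ are negligible, so it suffices to show that $\tau_{1,d+2}\approx0$. By the hard Lefschetz theorem, multiplication by a K\"ahler class $A^d_\R\to A^{d+2}_\R$ is injective or surjective. Hence
$$\tau_{1,d+2}\le\max(0,b_{d+2}-b_d)\approx0.$$

In (e) the summands are copies of $U_i\otimes A^2\otimes A^2$, or of $U_i\otimes U_j\otimes A^2\otimes A^2$. The cycles are defined by a fixed number of conditions. Each says that a signed sum of entries lies in the tensor product of one of the spaces
$$R_i^2,\qquad R_j^2,\qquad\ker(U_i\otimes U_j\to A),\qquad\ker(A^2\otimes A^2\to A)$$
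with the remaining factors. Replacing the first three spaces by $U_i\otimes V_0$, $U_j\otimes V_0$ and $0$ changes the dimension of the solution space negligibly. The new system is the tensor product of $U_i$, or of $U_i\otimes U_j$, with a system on copies of $A^2\otimes A^2$. The latter does not depend on $i,j$, because all the $d_i$ have the same parity.
\end{proof}

\subsection{Recovering a configuration of subspaces}

\begin{definition}
A sequence of manifolds \emph{carries} the subspaces $V_1,\dots,V_k\subset A^3$ if it satisfies Assumption \ref{growth} and there is a subspace $V_0\subset A^2$ such that
$$\kappa_{ij}\approx0,\qquad\delta(R_i^2,U_i\otimes V_0)\approx0,\qquad\delta(R_i^3,U_i\otimes V_i)\approx0\qquad\text{for all }i\ne j.$$
\end{definition}

\begin{proposition}\label{transfer}
Let $(X_\mu)$ carry subspaces $V_1,\dots,V_k$, and suppose that for every $i$ there is a $j\ne i$ with $V_j=V_i$. Let $Y_\mu$ be simply connected compact K\"ahler manifolds such that $X_\mu$ and $Y_\mu$ satisfy \eqref{same}. Then for $\mu\gg0$ there are Hodge substructures $V_1',\dots,V_k'\subset H^3(Y_\mu)$ with
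$$\dim(V_i'\cap V_j')=\dim(V_i\cap V_j)\qquad\text{for all }1\le i,j\le k.$$
\end{proposition}

\begin{proof}
Both sequences satisfy Assumption \ref{growth}. Say that a quantity \emph{agrees} if its values for $X_\mu$ and $Y_\mu$ differ negligibly. By Theorem \ref{loop}, the Betti numbers of the loop spaces that occur below agree.

\emph{Step 1. The action of $A^2$.} Theorem \ref{loop} and Lemma \ref{table} give
$$
b_{a_i+1}(\Omega)\approx\tau_{2,d_i+2},\qquad
b_{a_i+a_j}(\Omega)\approx\tau_{2,d},\qquad
b_{a_i+a_j+1}(\Omega)\approx\tau_{1,d}+\tau_{3,d+2}.
$$
By Lemma \ref{tor}(a) and (b), the numbers $\rho_i^2$ and $\kappa_{ij}$ agree. In particular $\kappa_{ij}\approx0$ for $Y_\mu$. Therefore $\tau_{3,d+2}$ agrees, and by Lemma \ref{tor}(c) so does $\sigma_{ij}^2$.

For $\nu=2$ the distance \eqref{dist} is negligible for $X_\mu$, hence also for $Y_\mu$. Lemma \ref{uniform} gives subspaces $W_i\subset H^2(Y_\mu)$ with $\delta(R_i^2,U_i\otimes W_i)\approx0$. By the triangle inequality $\delta(W_i,W_j)=o(1)$, so the $W_i$ coincide for large $\mu$. Thus Lemma \ref{tor}(e) applies to both sequences.

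\emph{Step 2. The action of $A^3$.} In the next degrees we have
$$
b_{a_i+2}(\Omega)\approx\tau_{1,d_i+2}+\tau_{2,d_i+3}+c_1u_i,\qquad
b_{a_i+a_j+2}(\Omega)\approx\tau_{2,d+2}+\tau_{3,d+3}+c_2u_iu_j.
$$
By Step 1 and Lemma \ref{tor}(a), (d), the first term on each right-hand side agrees.

It follows that $\rho_i^3+c_1u_i$ agrees for every $i$. Assumption \ref{growth}(d) implies $\rho_1^3\approx b_3u_1$ for both sequences. The integer $c_1$ is therefore the same for $X_\mu$ and $Y_\mu$ when $\mu$ is large, and all the $\rho_i^3$ agree.

By Lemma \ref{tor}(c), the quantity $c_2u_iu_j-\sigma_{ij}^3$ now agrees for all $i\ne j$. Assumption \ref{growth}(d) implies $\sigma_{12}^3\approx b_3u_1u_2$ for both sequences. So $c_2$ is eventually the same for both, and all the $\sigma_{ij}^3$ agree.

\emph{Step 3. Conclusion.} By \eqref{dist}, the algebra of $Y_\mu$ satisfies
$$\rho_i^3\approx u_i\dim V_i,\qquad\delta(R_i^3\otimes U_j,U_i\otimes R_j^3)\approx u_iu_j\,\delta(V_i,V_j).$$
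Given $i$, choose $j\ne i$ with $V_j=V_i$. Lemma \ref{uniform} yields a Hodge substructure $V_i'\subset H^3(Y_\mu)$ with $\delta(R_i^3,U_i\otimes V_i')\approx0$. For all $i,j$ we then have
$$\dim V_i'=\dim V_i+o(1),\qquad\delta(V_i',V_j')=\delta(V_i,V_j)+o(1).$$
These are integers, so the error terms vanish for large $\mu$.
\end{proof}

\section{Construction of the manifolds}

Let $K=\Q(\lambda)$, where $\lambda^4-\lambda+1=0$. This is a totally imaginary quartic field, and $\lambda$ is a unit of $\Z[\lambda]$. In this section we fix $K$-subspaces
$$J_1,\dots,J_k\subset K^3\qquad\text{with}\qquad J_1=J_2=K^3.$$

\subsection{Submanifolds with prescribed kernels}

\begin{lemma}\label{fourfold}
There are simply connected compact K\"ahler manifolds $S'\subset S$, a point $p\in S'$, and automorphisms $f,\iota$ of $S$ fixing $p$, with the following properties.
\begin{enumerate}[(a)]
\item $H^3(S)\simeq K$, where $f^*$ acts as $\lambda$ and $\iota^*$ as $-1$.
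\item $S'$ has no odd cohomology, and $H^2(S)\to H^2(S')$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $K\otimes\R$ with the algebra $\C^2$, and let $T=\C^2/\Z[\lambda]$. Let $Q=\PP^1\times\PP^1$, with diagonal $\Delta$. The involution of $T\times Q$ given by $-1$ on $T$ and by the exchange of factors on $Q$ has fixed locus $T[2]\times\Delta$. Blow up this locus and let $S$ be the quotient. It is smooth and K\"ahler.

The invariant curve $C=\{(z,-z)\}\subset Q$ meets $\Delta$ transversally in two points. The strict transform of $T\times C$ is its blow-up at $32$ points. It is transversal to the exceptional divisor, so its quotient is a submanifold $S'\subset S$. Both $S$ and $S'$ are quotients of simply connected manifolds by $\Z[\lambda]\rtimes\Z/2$. This group is generated by elements with fixed points, so $S$ and $S'$ are simply connected \cite{Arm68}.

Let $h_1,h_2$ be the standard basis of $H^2(Q)$. Taking invariants in \eqref{blowup} gives $H^3(S)=H^1(T)\otimes(h_1-h_2)$, and shows that $S'$ has no odd cohomology. The space $H^2(S)$ is spanned by $H^2(T)$, $h_1+h_2$ and sixteen exceptional classes, and these remain independent on $S'$. Let $f$ and $\iota$ be induced by $\lambda$ and $-1$ on $T$, and let $p$ be the image of a point of $\{0\}\times(C\setminus\Delta)$.
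\end{proof}

\begin{lemma}\label{supports}
There are a simply connected compact K\"ahler manifold $M$, a surjection $H^3(M)\to K^3$, and simply connected closed submanifolds $Z_1,\dots,Z_k$ through a point $o\in M$, with the following properties.
\begin{enumerate}[(a)]
\item The kernel of $H^3(M)\to H^3(Z_j)$ is the preimage $V_j$ of $J_j$.
\item The kernel $V_0$ of $H^2(M)\to H^2(Z_j)$ does not depend on $j$.
\item $Z_1$ and $Z_2$ have no odd cohomology.
\item For $i<j$ there is a submanifold $Z_{ij}\simeq Z_i\times Z_j$ of $M$ whose factors through $o$ are $Z_i$ and $Z_j$. It meets every other $Z_l$ cleanly in the point $o$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r$ be large. The group $\Z/r$ acts on $S^r\times\PP^1$ by cyclic permutation and rotation. Let $M_1$ be a resolution of the quotient by a projective morphism that is an isomorphism over the smooth locus. Over $\C^*$, the map $M_1\to\PP^1$ is a bundle with fibre $S^r$ and cyclic monodromy. The point $(p,\dots,p)$ defines a section over $\PP^1$, so $M_1$ is simply connected.

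The image of $H^\nu(M_1)\to H^\nu(S^r)$ consists of the invariant classes. For $\nu=2,3$ it is the diagonal copy of $H^\nu(S)$. Let $M=M_1^3$. It contains $(S^r)^3$, whose factors $S$ we call \emph{slots}; they form three blocks. Restriction gives surjections $H^\nu(M)\to H^\nu(S)^3$ for $\nu=2,3$. Let $o$ be the point with all coordinates $p$.

Write $J_j$ as the common kernel of non-zero linear forms
$$(v_1,v_2,v_3)\mapsto P_1(\lambda)v_1+P_2(\lambda)v_2+P_3(\lambda)v_3,\qquad P_m\in\Z[t].$$
Each form defines an embedding of $S$ in $(S^r)^3$ as follows. Write $P_m$ as a sum of monomials $\pm t^e$ and allot a new slot of the $m$-th block to each monomial. The image of $x\in S$ has coordinate $f^e(x)$ or $\iota f^e(x)$ in this slot, according to the sign. On $H^3$ this embedding induces the given form.

Let $Z_j$ be the product of these copies of $S$ and of three copies of $S'$, placed in one new slot of each block. All unused coordinates are $p$. We use disjoint sets of slots for different $j$, which gives (d). Lemma \ref{fourfold} gives (a), and shows that the kernel in (b) is that of $H^2(M)\to H^2(S)^3$. Finally $Z_1\simeq Z_2\simeq(S')^3$.
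\end{proof}

\subsection{The centres}

Let $n=2a_k+1$ and $\mu\ge3$. Let $F_j\subset\PP^n$ be a smooth hypersurface of degree $\mu$ in a linear subspace of dimension $a_j$, and let $F_j^*$ be its image under a linear automorphism of $\PP^n$. We choose these $2k$ manifolds pairwise disjoint, and a point $v$ outside all of them. Each $F_j$ is simply connected, of odd dimension $a_j-1$. Its even Betti numbers are at most one, and its only odd cohomology group is
$$I_j=H^{a_j-1}(F_j),\qquad\dim I_j\sim\mu^{a_j}.$$

\begin{construction}
For $i<j$ let $\Lambda_{ij}=\PP^n\times\PP^n$, and let $\Lambda$ be the disjoint union of the $\Lambda_{ij}$. Put $G=\PP^n\times\PP^1$ and $H_j=F_j\times G$. Choose distinct fibres $G_1,\dots,G_k\simeq\PP^n$ of $G\to\PP^1$, and distinct points $g_{ij}\in G$ outside these fibres. For all $i<j$ we attach to $\Lambda_{ij}$
\begin{itemize}
\item the divisor $F_i\times G_j\subset H_i$, as $F_i\times\PP^n$;
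\item the divisor $F_j\times G_i\subset H_j$, as $\PP^n\times F_j$;
\item for every $1\le l\le k$, the submanifold $F_l\times\{g_{ij}\}\subset H_l$, as $F_l^*\times\{v\}$.
\end{itemize}
The first two images meet transversally in $F_i\times F_j$. There are no other intersections.
\end{construction}

\begin{lemma}\label{embed}
The manifolds $\Lambda,H_1,\dots,H_k$ embed in every projective space $P$ of sufficiently large dimension in such a way that:
\begin{enumerate}[(a)]
\item $H_j$ meets $\Lambda$ cleanly, along the attached locus and with the prescribed identifications;
\item $H_i\cap H_j=F_i\times F_j\subset\Lambda_{ij}$ for $i<j$, and at each point of this set the tangent spaces of $H_i$ and $H_j$ project to distinct lines in the normal space of $\Lambda_{ij}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ample bundles $\mathcal O(1,1)$ on $\Lambda$ and $\mathcal O(1,1,1)$ on $H_j$ are isomorphic on the attached loci. Replace them by a common high power. We use two kinds of homogeneous coordinates. The first is a basis of sections on $\Lambda$, each extended to every $H_j$. The second is, for each $j$, a basis of the sections on $H_j$ vanishing on the attached locus, extended by zero to $\Lambda$ and to the other $H_i$. For a high power, the sections of the second kind generate the ideal of the attached locus in $H_j$ and embed its complement. This gives the embeddings, and both (a) and (b). We can then enlarge $P$ at will.
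\end{proof}

We always take $\dim P\ge10N$. In $X_0=M\times P$ consider the submanifolds
$$D_{ij}=Z_{ij}\times\Lambda_{ij},\qquad C_j=Z_j\times H_j.$$
The $D_{ij}$ are pairwise disjoint and meet each $C_l$ cleanly. Moreover
$$C_i\cap C_j=\{o\}\times F_i\times F_j.$$
Near a point of this set there are coordinates $(w,x,y,s,t,z)$, where $s,t$ are single coordinates and $w,x,y,z$ are groups of coordinates, such that
\begin{equation}\label{local}
D_{ij}=\{s=t=z=0\},\quad C_i=\{y=t=z=0\},\quad C_j=\{x=s=z=0\}.
\end{equation}
Indeed, $C_i\cap D_{ij}$ and $C_j\cap D_{ij}$ are transversal in $D_{ij}$, and locally they are divisors in $C_i$ and $C_j$. So there are compatible parametrisations $\phi(w,x,y)$, $\phi_i(w,x,s)$ and $\phi_j(w,y,t)$ of the three manifolds. In a chart of $X_0$, the map
$$\phi(w,x,y)+\phi_i(w,x,s)-\phi_i(w,x,0)+\phi_j(w,y,t)-\phi_j(w,y,0)$$
is an immersion by Lemma \ref{embed}(b), and we complete it by coordinates $z$.

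Let $X_1$ be the blow-up of $X_0$ along all the $D_{ij}$, with exceptional divisors $E_{ij}$. By \eqref{local}, the strict transforms $\tilde C_j$ are pairwise disjoint. We have
$$\tilde C_l\simeq F_l\times\Theta_l,$$
where $\Theta_l$ is the blow-up of $Z_l\times G$ along the submanifolds $(Z_l\cap Z_{ij})\times\{g_{ij}\}$. The manifold $\Theta_l$ is simply connected and independent of $\mu$. For $l=1,2$ it has no odd cohomology.

Let $X_2$ be the blow-up of $X_1$ along all the $\tilde C_j$, with exceptional divisors $E_j$. We keep the names $E_{ij}$ and $E_j$ for strict transforms, and write $e_{ij}$ and $e_j$ for their classes.

\subsection{The flips}

The fibre of $X_1$ over a point of $C_i\cap C_j$ is a projective space with coordinates $[s:t:z]$. It meets $\tilde C_i$ and $\tilde C_j$ in the points $[1:0:0]$ and $[0:1:0]$. Let $\ell\subset X_2$ be the strict transform of the line joining them. These curves sweep out a $\PP^1$-bundle $\Sigma_{ij}\subset X_2$ over $F_i\times F_j$. Its codimension $q=q_{ij}$ is larger than $N$.

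\begin{lemma}\label{flip}
There is a simply connected compact K\"ahler manifold $X$, with a morphism to $X_0$, obtained from $X_2$ by replacing each $\Sigma_{ij}$ with a $\PP^{q-1}$-bundle $\Sigma_{ij}^+$ over $F_i\times F_j$. The divisors $E_i,E_j\subset X$ are smooth, contain $\Sigma^+_{ij}$, and restrict to $\mathcal O(-1)$ on its fibres.
\end{lemma}

\begin{proof}
We have $e_i\cdot\ell=e_j\cdot\ell=1$ and $e_{ij}\cdot\ell=-1$. In the coordinates \eqref{local} the blow-ups are toric. The manifold $\Sigma_{ij}$ is the transversal intersection of $E_{ij}$ with the strict transforms of the coordinate hyperplanes from the groups $x$, $y$ and $z$. The classes of the latter are $-e_j$, $-e_i$ and $-e_{ij}-e_i-e_j$. All of them have degree $-1$ on $\ell$. Thus the normal bundle of $\Sigma_{ij}$ restricts to $\mathcal O(-1)^{\oplus q}$ on $\ell$.

Blow up all the $\Sigma_{ij}$. The exceptional divisors are fibre products $\Sigma_{ij}\times_{F_i\times F_j}\Sigma_{ij}^+$, where $\Sigma_{ij}^+$ is a $\PP^{q-1}$-bundle, and their normal bundles are $\mathcal O(-1,-1)$ on the fibres. By the Fujiki--Nakano criterion \cite{FN71} they can be blown down to the $\Sigma^+_{ij}$. This gives a compact complex manifold $X$. It is simply connected since it is bimeromorphic to $X_0$. The strict transforms of $E_i$ and $E_j$ meet each contracted $\PP^1$ transversally in one point, which implies the last assertion.

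It remains to show that $X$ is K\"ahler. On $X_2$ consider
$$\mathcal L=\mathcal O\Bigl(-2\sum E_{ij}-\sum E_j\Bigr).$$
Over a small open subset of $X_0$, at most one divisor $E$ of the form $E_{ij}$ and at most two divisors $E_l$ occur. On $X_1$ the ideal of $\tilde C_l$ is generated there by coordinates of $X_0$ and by homogeneous coordinates of the blow-up. Hence $\mathcal O(-E)$ and $\mathcal O(-E-E_l)$ are relatively globally generated on $X_2$. So is $\mathcal L$, which is locally a product of two such bundles.

Consider an irreducible curve in a fibre of $X_2\to X_0$. If it is contracted in $X_1$, then $\mathcal L$ has positive degree on it. Otherwise $-E$ has degree $m>0$ on it, so $\mathcal L$ has positive degree unless the curve lies over some $C_i\cap C_j$. In that case the degree is $2m-m_i-m_j$, where $m_i,m_j\le m$ are the multiplicities of its image at $[1:0:0]$ and $[0:1:0]$. This vanishes only for the curves $\ell$.

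Therefore $\mathcal L$ defines a contraction $X_2\to\bar X$, with $\bar X$ projective over $X_0$, whose non-trivial fibres are the curves $\ell$. It induces a morphism $X\to\bar X$ whose non-trivial fibres are the fibres of the $\Sigma_{ij}^+$. The divisor $-\sum E_j$ is ample on them. So $X$ is projective over $\bar X$, hence K\"ahler.
\end{proof}

\begin{proposition}\label{carry}
Let $X_\mu$ be a manifold constructed in this way from hypersurfaces of degree $\mu$, for any admissible choice of $P$. Then $H^3(X_\mu)=H^3(M)$, and the sequence $(X_\mu)$ carries the subspaces $V_1,\dots,V_k$ of Lemma \ref{supports}.
\end{proposition}

\begin{proof}
\emph{Step 1. Betti numbers.} Write $X=X_\mu$, and let $\Pi$ denote the Poincar\'e polynomial in a variable $\xi$. If $c(j)$ is the codimension of $C_j$, formula \eqref{blowup} gives
\begin{align*}
\Pi(X)=\Pi(X_1)&+\sum_j\Pi(F_j)\Pi(\Theta_j)\,(\xi^2+\xi^4+\dots+\xi^{2c(j)-2})\\
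&+\sum_{i<j}\Pi(F_i)\Pi(F_j)\,(\xi^4+\xi^6+\dots+\xi^{2q_{ij}-2}).
\end{align*}
In degrees at most $N$, the only unbounded quantities here are the $\dim I_j$. The terms linear in $\dim I_j$ start in degree $d_j$ with coefficient one. They vanish in degree $d_j+1$, and for $j=1,2$ also in degree $d_j+3$. The product $\dim I_i\cdot\dim I_j$ occurs only in the degrees $d,d+2,d+4,\dots$, with coefficient one. This proves Assumption \ref{growth}. We also see that $H^3(X)=H^3(M)$ and
$$H^2(X)=H^2(M)\oplus\Q h\oplus\bigoplus\Q e_{ij}\oplus\bigoplus\Q e_j,$$
where $h$ is the hyperplane class of $P$.

\emph{Step 2. Products of the large spaces.} The divisor $E_j\subset X$ maps to $C_j$, hence to $F_j$. For $\alpha\in I_j$, let $\hat\alpha\in H^{d_j}(X)$ be the Gysin image of its pull-back to $E_j$. Then $\hat\alpha|_{E_j}=e_j\alpha$. For $\alpha\in I_i$ and $\gamma\in I_j$ we obtain
$$(\hat\alpha\hat\gamma)|_{\Sigma_{ij}^+}=e_ie_j\cdot(\alpha\otimes\gamma).$$
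The class $e_ie_j$ is non-zero on the fibres of $\Sigma_{ij}^+$. By the Leray--Hirsch theorem, multiplication by it embeds $H^*(F_i\times F_j)$ in $H^*(\Sigma_{ij}^+)$. So $I_j$ embeds in $U_j$ with negligible codimension, and $I_i\otimes I_j\to H^d(X)$ is injective. Thus $\kappa_{ij}\approx0$.

\emph{Step 3. Annihilators.} It remains to show that the kernel of $I_j\otimes H^\nu(X)\to H^*(X)$ is $I_j\otimes V_0$ for $\nu=2$ and $I_j\otimes V_j$ for $\nu=3$. These spaces lie in the kernel, because $E_j$ maps into $Z_j$.

Conversely, let $(\alpha_m)$ be a basis of $I_j$ and suppose that $\sum\hat\alpha_mx_m=0$. The manifolds $X$ and $X_2$ share the open set $X_2\setminus\bigcup\Sigma_{il}$. Restriction from $X_2$ to this set is injective in degrees at most $N$. Hence the corresponding relation holds on $X_2$, where the $E_i$ are pairwise disjoint.

Write $x_m=y_m+\sum_ic_{mi}e_i$ with $y_m\in H^\nu(X_1)$; for $\nu=3$ there are no $c_{mi}$. The space $I_j$ is killed by $H^{>0}(F_j)$, and $\tilde C_j=F_j\times\Theta_j$. So \eqref{blowup} gives
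$$c_{mj}=0,\qquad y_m|_{\Theta_j}=0.$$
For $\nu=3$ this means $x_m\in V_j$.

Let $\nu=2$. Each $e_{il}$ restricts on $\Theta_j$ to the exceptional class over $g_{il}$ plus a class from $G$, and $h$ restricts to a non-zero class from $G$. These classes are linearly independent modulo $H^2(Z_j)$. Hence $y_m\in V_0$. On $X$ we are left with
$$\sum_m\sum_{i\ne j}c_{mi}\hat\alpha_me_i=0.$$
Restricting to the flipped locus for the pair $\{i,j\}$ gives $e_ie_j\sum_mc_{mi}\alpha_m=0$. By the injectivity noted in Step 2, all the $c_{mi}$ vanish. Thus $x_m\in V_0$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{rigid}]
Let $\mathcal J$ be the finite set of subspaces given by Lemma \ref{staudt} below. Let $J_1,\dots,J_k$ list each member twice, with $J_1=J_2=K^3$ and $J_3=0$. This fixes $N$ and $M$.

Suppose that for infinitely many $\mu$ there is an admissible $P$ for which $X_\mu$ fails to have the property in the theorem, and let $Y_\mu$ be a counterexample. By Propositions \ref{carry} and \ref{transfer}, for large $\mu$ there are Hodge substructures $V_j'\subset H^3(Y_\mu)$ with $\dim(V_i'\cap V_j')=\dim(V_i\cap V_j)$ for all $i,j$. In particular they all contain $V_3'$. The Hodge structure $W=H^3(Y_\mu)/V_3'$ has dimension $12$, and its substructures $V_j'/V_3'$ satisfy the hypothesis of Lemma \ref{staudt}. This gives the required subquotient, a contradiction.

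So for some $\mu$ every admissible $P$ gives a manifold with the stated property. Its dimension $\dim M+\dim P$ takes all sufficiently large values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $N$ and $X$ from Theorem \ref{rigid}. If $Y$ is projective, every subquotient of the Hodge structure $H^3(Y,\Q)$ is polarisable. By Lemma \ref{quartic}, a simply connected projective $Y$ cannot satisfy \eqref{same}.
\end{proof}

\appendix
\section{A quartic field}

The first lemma is a variant of Voisin's argument for complex tori \cite{Voi04}.

\begin{lemma}\label{quartic}
A polarisable rational Hodge structure of odd weight and dimension four has no endomorphism $\psi$ with $\psi^4-\psi+1=0$.
\end{lemma}

\begin{proof}
The polynomial $t^4-t+1$ is irreducible modulo $2$ and has an irreducible cubic factor modulo $3$, so its Galois group is $S_4$. Hence the only subfields of $K$ are $\Q$ and $K$, and neither has a non-trivial automorphism.

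Suppose that $\psi$ exists. Then $K\simeq\Q[\psi]$ is its own commutant, so the Weil operator $C$ belongs to $K\otimes\R$. Let $\dagger$ denote the adjoint with respect to a polarisation. As the weight is odd, $C^\dagger=C^{-1}=-C$. Thus $C\in(K\cap K^\dagger)\otimes\R$, and $\dagger$ induces a non-trivial automorphism of the subfield $K\cap K^\dagger$. This is a contradiction.
\end{proof}

The second lemma uses the constructions of von Staudt, in the form given to them by von Neumann \cite{vN60}.

\begin{lemma}\label{staudt}
There is a finite set $\mathcal J$ of $K$-subspaces of $K^3$, containing $0$ and $K^3$, with the following property. Let $W$ be a rational Hodge structure of dimension $12$, and let $(J')_{J\in\mathcal J}$ be Hodge substructures such that
$$\dim_\Q(I'\cap J')=\dim_\Q(I\cap J)\qquad\text{for all }I,J\in\mathcal J.$$
Then $W$ has a four-dimensional Hodge substructure with an endomorphism $\psi$ such that $\psi^4-\psi+1=0$.
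\end{lemma}

\begin{proof}
For a vector space $H$, let $L_1,L_2,L_3$ be the summands of $H^{\oplus3}$. For an endomorphism $\psi$ of $H$ put
$$\Delta_1=\{(x,0,x)\},\qquad\Delta_2=\{(0,x,-x)\},\qquad\Gamma(\psi)=\{(x,\psi x,0)\}.$$
Then $\Gamma^*(\psi):=(\Gamma(\psi)+\Delta_2)\cap(L_1+L_3)$ equals $\{(x,0,\psi x)\}$, and one checks that
\begin{align*}
\Gamma(1)&=(\Delta_1+\Delta_2)\cap(L_1+L_2),\\
\Gamma(\chi\psi)&=\bigl(\Gamma^*(\psi)+[(\Gamma(\chi)+\Delta_1)\cap(L_2+L_3)]\bigr)\cap(L_1+L_2),\\
\Gamma(\chi+\psi)&=\bigl(\Delta_2+[(\Gamma(\chi)+L_3)\cap(\Gamma^*(\psi)+L_2)]\bigr)\cap(L_1+L_2).
\end{align*}
Take $H=K$. Let $\mathcal J$ consist of $0$, $K^3$, the six subspaces $L_1,L_2,L_3,\Delta_1,\Delta_2,\Gamma(\lambda)$, their pairwise sums, and all subspaces that occur when $\Gamma(\lambda^4+1)$ is computed by these formulas.

The assignment $J\mapsto J'$ preserves dimensions, inclusions and dimensions of intersections. It therefore preserves every expression of a member of $\mathcal J$ as the sum or intersection of two others. In particular $W=L_1'\oplus L_2'\oplus L_3'$, and $\Delta_1',\Delta_2'$ are graphs of isomorphisms of Hodge structures. With $H=L_1'$, we can identify $W$ with $H^{\oplus3}$ so that these five subspaces are the standard ones. Then $\Gamma(\lambda)'=\Gamma(\psi)$ for an endomorphism $\psi$ of the Hodge structure $H$, and
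$$\Gamma(\psi^4+1)=\Gamma(\lambda^4+1)'=\Gamma(\lambda)'=\Gamma(\psi).$$
Hence $\psi^4+1=\psi$.
\end{proof}

\end{document}
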